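\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The optimal general Pietsch Domination Theorem]{The optimal form of the general Pietsch Domination Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full general Pietsch Domination Theorem of Pellegrino, Santos and Seoane-Sep\'{u}lveda turns a summing inequality with $t$ factors into a domination by a product of $t$ integrals, under a subhomogeneity hypothesis. We remove this hypothesis and describe, with exact constants, all the monotone homogeneous dominations that follow from the summing inequality. In general the product must be corrected by a logarithm, and we find its critical exponent. No correction is needed when there are $t-1$ independent scalings; fewer do not suffice, and the best constant is computed for every group of scalings. For arbitrary maps on a product of two or more Banach spaces, summability is equivalent to domination exactly when all the spaces are finite dimensional. In particular, an earlier claim that subhomogeneity can simply be deleted is false.
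\end{abstract}
\maketitle

\section{Introduction and motivation}

An inequality for finite sums is often easier to check than a pointwise estimate, while the pointwise estimate is easier to use. Domination theorems, beginning with Pietsch's \cite{P67}, pass from the first to the second. How much structure this passage requires depends on the number of measures involved, as we now explain.

Let $Z$ be a non-void set, $K_1,\dots,K_t$ compact Hausdorff spaces, and let
\[
S\colon Z\to[0,\infty),\qquad R_k\colon K_k\times Z\to[0,\infty)\quad(k=1,\dots,t)
\]
be maps, with each $R_k(\cdot,z)$ continuous. Let $0<p_k<\infty$ and $1/p=1/p_1+\dots+1/p_t$. Consider two assertions.

\begin{enumerate}
\item[\textbf{1.-)}] There is a constant $C$ such that, for all $m$ and $z_1,\dots,z_m\in Z$,
\begin{equation}\label{sum}
\Big(\sum_{j=1}^m S(z_j)^p\Big)^{1/p}\le C\prod_{k=1}^t\sup_{\varphi\in K_k}\Big(\sum_{j=1}^m R_k(\varphi,z_j)^{p_k}\Big)^{1/p_k}.
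\end{equation}
\item[\textbf{2.-)}] There are a constant $C$ and Borel probabilities $\mu_k$ on $K_k$ such that, for all $z\in Z$,
\begin{equation}\label{dom}
S(z)\le C\prod_{k=1}^t\tau_k(z),\qquad \tau_k(z):=\Big(\int_{K_k}R_k(\varphi,z)^{p_k}\,d\mu_k\Big)^{1/p_k}.
\end{equation}
\end{enumerate}

By H\"{o}lder's inequality, \eqref{dom} implies \eqref{sum}. For $t=1$ the converse always holds; this is the unified Pietsch Domination Theorem (PDT) of Botelho, Pellegrino and Rueda \cite{BPR}, as improved by Pellegrino and Santos \cite{PS1}. For general $t$, the converse is the \emph{full general} PDT of Pellegrino, Santos and Seoane-Sep\'{u}lveda \cite[Theorem 4.6]{PSS}. It assumes that $Z=E\times G_1\times\dots\times G_t$ with Banach spaces $G_k$, that $R_k$ depends on $z=(x,b_1,\dots,b_t)$ only through $(x,b_k)$, and that
\begin{equation}\label{SH}
\left\{
\begin{array}{l}
R_k(\varphi,x,\eta_kb_k)\le\eta_kR_k(\varphi,x,b_k),\\[2pt]
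S(x,\eta_1b_1,\dots,\eta_tb_t)\ge\eta_1\cdots\eta_t\,S(x,b_1,\dots,b_t)
\end{array}
\right.
\end{equation}
for all $0\le\eta_1,\dots,\eta_t\le1$. (In \cite{PSS}, $S$ also depends on a map $f$. Since $f$ stays fixed, we leave it out of the notation.)

The authors of \cite{PSS} did not expect that \eqref{SH} could be relaxed. The later preprint \cite[Theorem 2.3]{PSe} asserts that it can be deleted. Its proof applies \cite{PSS} with $G_k=\{0\}$, but then the first line of \eqref{SH} forces $R_k=0$. The assertion is in fact false. Take $p_1=p_2=2$, $Z=\N$, $K_1=K_2=\N\cup\{\infty\}$ and
\[
S(n)=1,\qquad R_1(\cdot,n)=2^n1_{\{n\}},\qquad R_2(\cdot,n)=2^{-n}1_{\{n\}}.
\]
Let $A,B$ be the two suprema in \eqref{sum}. The number $n$ occurs among the $z_j$ at most $\min\{4^{-n}A^2,4^nB^2\}$ times, and two geometric series give $m\le3AB$. So \eqref{sum} holds. However, \eqref{dom} would give $\mu_1(\{n\})\mu_2(\{n\})\ge C^{-2}$ for every $n$, which is impossible. This leaves two questions.

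\begin{problem}\label{pb1}
Which dominations follow from \eqref{sum} alone?
\end{problem}

\begin{problem}\label{pb2}
How much homogeneity is needed for \eqref{dom}, and with which constant?
\end{problem}

Our main result, Theorem \ref{main}, answers both. It assumes no homogeneity, and it lists all the minimal monotone homogeneous functions of $\tau_1^{p_1},\dots,\tau_t^{p_t}$ that can be used to dominate $S^p$. The full general PDT is one of its extreme cases. Two other consequences illustrate it.

First, let $t\ge2$. For every $a>(t-1)/p$, inequality \eqref{sum} alone gives measures with
\begin{equation}\label{logdom}
S(z)\le C'\Big(1+\log\frac{\max_k\tau_k(z)^{p_k}}{\min_k\tau_k(z)^{p_k}}\Big)^{a}\prod_{k=1}^t\tau_k(z),
\end{equation}
where the right-hand side means $0$ if some $\tau_k(z)$ vanishes. This fails for $a=(t-1)/p$.

Second, to obtain \eqref{dom} it is enough to assume \eqref{SH} in $t-1$ of the variables, one at a time, and for a single number $\eta\in(0,1)$. Fewer than $t-1$ scalings do not suffice. The constant increases by a factor that we determine exactly; for $t=2$, $p_1=p_2=2$ and $\eta=1/2$ it is $\frac32\log2=1.039\ldots$

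We then turn to arbitrary maps on products of Banach spaces. Pellegrino and Santos \cite{PS2} characterized the dominated ones by a weighted summing inequality, and \cite[Proposition 3.3]{PSe} asserts that the weights are superfluous. We show that, for two or more non-zero spaces, they are superfluous only in finite dimensions. The last section decides when an inclusion theorem holds for \eqref{sum}.

Several ingredients come from earlier work. Lemma \ref{linear} is the Ky Fan argument of \cite{PS2,PSS}, combined with the repetition device of Mendel and Schechtman (see \cite{FJ}). The characterization of \eqref{dom} by summability with arbitrary weights is essentially in \cite{PS2} and \cite[Section 5]{PSS}. The gap between \eqref{sum} and \eqref{dom} resembles the gap between real and complex interpolation of Banach lattices (see \cite{CN}). Lacunary sums of minima, and the representation of concave functions by minima, are standard tools of that subject \cite{BL}. For a different use of symmetry, namely invariant Pietsch measures, see \cite{BMS}.

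\section{Weighted summability and scalings}

It is convenient to absorb the exponents. Put
\[
s=S^p,\qquad r_k(z)=R_k(\cdot,z)^{p_k}\in C(K_k),\qquad\theta_k=p/p_k,\qquad\vartheta=\min_k\theta_k,
\]
so that $\sum_k\theta_k=1$. We call $(s,r)$ a \emph{system}. The numbers $\theta_k$ are fixed, while $Z$ and the $K_k$ may vary with the system. Let $\mathcal P$ be the weak-star compact convex set of tuples $\mu=(\mu_1,\dots,\mu_t)$ of regular Borel probabilities on $K_1,\dots,K_t$, and write
\[
r_\mu(z)=\Big(\int_{K_k}r_k(z)\,d\mu_k\Big)_{k=1}^t\in\R_+^t,\qquad\R_+=[0,\infty).
\]
Products and exponentials of vectors are taken coordinatewise, $\one=(1,\dots,1)$, and $|h|=\max_k|h_k|$. Define
\[
H=\Big\{h\in\R^t:\sum_k\theta_kh_k=0\Big\},\qquad L_h(u)=\sum_k\theta_ke^{h_k}u_k,\qquad M(u)=\prod_ku_k^{\theta_k}.
\]
Every vector with positive coordinates has the form $ce^h$ with $c>0$ and $h\in H$. The inequality of the arithmetic and geometric means gives
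\begin{equation}\label{amgm}
M(u)=\inf_{h\in H}L_h(u)\qquad(u\in\R_+^t).
\end{equation}
For $h\in H$, the equation defining $H$ yields
\begin{equation}\label{coer}
\max_kh_k\ge\vartheta|h|,\qquad\min_kh_k\le-\vartheta|h|,\qquad L_h(\one)\ge\vartheta e^{\max_kh_k}\ge\vartheta e^{\vartheta|h|}.
\end{equation}

\begin{definition}
Let $\Gamma$ be a closed subgroup of $H$. The \emph{$\Gamma$-weighted summing constant} $\pi_\Gamma=\pi_\Gamma(s,r)$ is the least $C$ such that
\begin{equation}\label{wsum}
\sum_{j=1}^ms(z_j)\le C\prod_{k=1}^t\Big\|\sum_{j=1}^me^{\gamma_{j,k}}r_k(z_j)\Big\|_\infty^{\theta_k}
\end{equation}
for all $m$, all $z_j\in Z$ and all $\gamma_j=(\gamma_{j,k})_k\in\Gamma$. If there is no such $C$, we put $\pi_\Gamma=\infty$.
\end{definition}

Thus \eqref{sum} means $\pi_{\{0\}}\le C^p$, while $\Gamma=H$ corresponds to the weighted summability of \cite{PS2,PSS}. Both sides of \eqref{wsum} are homogeneous of degree one. Hence, by repeating terms, clearing denominators and passing to the limit, we may insert arbitrary coefficients $a_j\ge0$ in all the sums over $j$.

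We use Ky Fan's lemma in the following form (see \cite{P80}).

\begin{lemma}[Ky Fan]
Let $\mathcal F$ be a convex family of continuous affine real functions on a compact convex subset of a Hausdorff topological vector space. If each member of $\mathcal F$ is $\le0$ at some point, then there is a point at which all of them are $\le0$.
\end{lemma}

\begin{lemma}\label{linear}
We have $\pi_\Gamma\le1$ if and only if for every $h\in H$ there is $\mu^h\in\mathcal P$ such that
\begin{equation}\label{lin}
s(z)\le L_{h+\gamma}(r_{\mu^h}(z))\qquad(z\in Z,\ \gamma\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
Given finitely many $a_j\ge0$, $z_j\in Z$ and $\gamma_j\in\Gamma$, put $F_k=\sum_ja_je^{\gamma_{j,k}}r_k(z_j)$. If \eqref{lin} holds, then $\sum_ja_js(z_j)\le L_h(\|F_1\|_\infty,\dots,\|F_t\|_\infty)$ for every $h$, and \eqref{amgm} gives $\pi_\Gamma\le1$.

Conversely, let $\pi_\Gamma\le1$ and fix $h$. The functions
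\[
\mu\longmapsto\sum_ja_j\big[s(z_j)-L_{h+\gamma_j}(r_\mu(z_j))\big]=\sum_ja_js(z_j)-\sum_k\theta_ke^{h_k}\int F_k\,d\mu_k
\]
form a convex family of continuous affine functions on $\mathcal P$. By \eqref{amgm} and \eqref{wsum}, such a function is $\le0$ when each $\mu_k$ is the Dirac measure at a maximum point of $F_k$. Ky Fan's lemma now gives $\mu^h$.
\end{proof}

The next notion expresses homogeneity without any algebraic structure on $Z$.

\begin{definition}
A vector $\gamma\in H$ is a \emph{scaling} of $(s,r)$ if for every $z\in Z$ there are $z'\in Z$ and $c>0$ with
\[
s(z')\ge c\,s(z)\qquad\text{and}\qquad r_k(z')\le c\,e^{\gamma_k}r_k(z)\quad(k=1,\dots,t).
\]
\end{definition}

Under \eqref{SH} every $\gamma\in H$ is a scaling. Indeed, take $c$ so small that the numbers $\eta_k=(ce^{\gamma_k})^{1/p_k}$ are at most $1$, and note that $(\eta_1\cdots\eta_t)^p=c$.

\begin{lemma}\label{scal}
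If $\Gamma$ is the closed subgroup generated by a set of scalings of $(s,r)$, then $\pi_\Gamma=\pi_{\{0\}}$.
\end{lemma}

\begin{proof}
The scalings form an additive semigroup containing $0$. We must prove \eqref{wsum} with $C=\pi_{\{0\}}$, which we may suppose finite. By continuity we may assume that each $\gamma_j$ is a difference of two scalings. Then there is $\beta\in H$ such that all the $\gamma_j+\beta$ are scalings. Choose $z_j'$ and $c_j$ for the point $z_j$ and the scaling $\gamma_j+\beta$. We get
\[
\sum_js(z_j)\le\sum_j\frac{s(z_j')}{c_j}\le C\prod_k\Big\|\sum_j\frac{r_k(z_j')}{c_j}\Big\|_\infty^{\theta_k}\le C\prod_k\Big\|\sum_je^{\gamma_{j,k}+\beta_k}r_k(z_j)\Big\|_\infty^{\theta_k},
\]
and $\beta$ disappears because $M(e^\beta)=1$.
\end{proof}

\section{An optimal version of the Pietsch Domination Theorem}

A \emph{gauge} is a non-zero continuous function $\Phi\colon\R_+^t\to\R_+$ that is nondecreasing in each variable and positively homogeneous of degree one. A system is \emph{$\Phi$-dominated with constant $C$} if there is $\mu\in\mathcal P$ with
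\[
s(z)\le C\,\Phi(r_\mu(z))\qquad(z\in Z).
\]
So \eqref{dom} is $M$-domination with constant $C^p$. We also put
\[
\Phi^\circ(h)=\inf\{L_h(u):\Phi(u)\ge1\}\qquad(h\in H).
\]

Fix a closed subgroup $\Gamma$ of $H$ and let $Q=H/\Gamma$. We write $[h]$ for the coset of $h$, $dq$ for a Haar measure on $Q$, and $|q|=\min_{h\in q}|h|$. The group $Q$ is the product of a torus and $\R^{t-1-d}$, where $d=\dim\operatorname{span}\Gamma$. Functions on $Q$ are identified with $\Gamma$-periodic functions on $H$. Define
\[
D_q=\{u\in\R_+^t:L_h(u)\ge1\text{ for all }h\in q\},\qquad\kappa(h)=\inf_{u\in D_0}L_h(u).
\]
The sets $D_q$ are convex, and $D_{[h]}=e^{-h}D_0$. By \eqref{amgm}, each of them contains $e^g$ for every $g\in H$. For example, $\kappa\equiv1$ if $\Gamma=H$, and $\kappa(h)=\min_ke^{h_k}$ if $\Gamma=\{0\}$.

\begin{lemma}\label{kernel}
The function $\kappa$ is continuous, $\Gamma$-periodic, positive and integrable on $Q$. Moreover, $\kappa(0)=1$, $\kappa(q)<1$ for $q\ne0$, and
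\begin{equation}\label{lip}
\kappa(h+g)\le e^{\max_kg_k}\kappa(h)\qquad(g,h\in H).
\end{equation}
\end{lemma}

\begin{proof}
Periodicity follows from $e^\gamma D_0=D_0$ for $\gamma\in\Gamma$, and $\kappa(0)=1$ from $\one\in D_0$. The inequality $L_{h+g}\le e^{\max_kg_k}L_h$ gives \eqref{lip}, and hence positivity and continuity. Next let $\omega=\min_{\gamma\in\Gamma}L_{\gamma-h}(\one)$; the minimum exists by \eqref{coer}. Then $e^{-h}/\omega\in D_0$, so $\kappa(h)\le1/\omega$. If $h\notin\Gamma$, then $\omega>1$ by strict convexity of the exponential. Finally, \eqref{coer} gives $\kappa(q)\le\vartheta^{-1}e^{-\vartheta|q|}$, which is integrable.
\end{proof}

For a Borel probability $\sigma$ on $Q$ put
\begin{equation}\label{Phisigma}
(\kappa*\sigma)(h)=\int_Q\kappa([h]-q)\,d\sigma(q),\qquad\Phi_\sigma(u)=\inf_{h\in H}\frac{L_h(u)}{(\kappa*\sigma)(h)}.
\end{equation}
Then $\Phi_\sigma$ is a gauge. Indeed, it is nondecreasing and homogeneous, and $\Phi_\sigma\ge M$. It is upper semicontinuous as an infimum of linear functions. It is lower semicontinuous because $u^n\to u$ implies $u^n\ge(1-\varepsilon)u$ for large $n$.

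\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\Gamma$ be a closed subgroup of $H$.
\begin{enumerate}
\item[(i)] Let $(s,r)$ be any system with $\pi_\Gamma<\infty$. For every Borel probability $\sigma$ on $Q$ there is $\mu\in\mathcal P$ such that
\[
s(z)\le\pi_\Gamma\,\Phi_\sigma(r_\mu(z))\qquad(z\in Z).
\]
\item[(ii)] There is a system $\mathcal E_\Gamma$ that has $\pi_\Gamma\le1$, admits every $\gamma\in\Gamma$ as a scaling, and has the following property. If $\mathcal E_\Gamma$ is $\Phi$-dominated with constant $1$ for a gauge $\Phi$, then there is a Borel probability $\sigma$ on $Q$ with
\[
\Phi\ge\Phi_\sigma\qquad\text{and}\qquad\Phi^\circ\le\kappa*\sigma.
\]
\item[(iii)] If a gauge $\Phi\le\Phi_\sigma$ can replace $\Phi_\sigma$ in \textup{(i)} for all systems, then $\Phi=\Phi_\sigma$.
\end{enumerate}
\end{theorem}

For $\Gamma=\{0\}$, part (i) assumes only \eqref{sum}. For $\Gamma=H$ we have $\Phi_\sigma=M$, so (i) and Lemma \ref{scal} recover the full general PDT of \cite{PSS}.

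\begin{proof}
(i) If $\pi_\Gamma=0$ then $s=0$, so we may assume $\pi_\Gamma=1$. Let $\mu^g$, for $g\in H$, be given by Lemma \ref{linear}. If $s(z)>0$, then \eqref{lin} says that $e^gr_{\mu^g}(z)/s(z)\in D_0$. Therefore, for all $z\in Z$ and $g,h\in H$,
\[
L_h(r_{\mu^g}(z))=L_{h-g}(e^gr_{\mu^g}(z))\ge s(z)\,\kappa(h-g).
\]
Suppose that $\sigma=\sum_ic_i\delta_{[g_i]}$ has finite support. Then $\mu=\sum_ic_i\mu^{g_i}$ satisfies
\begin{equation}\label{mix}
L_h(r_\mu(z))\ge s(z)\,(\kappa*\sigma)(h)\qquad(z\in Z,\ h\in H).
\end{equation}
A general $\sigma$ is a weak limit of finitely supported probabilities $\sigma_n$. Since $\kappa$ is bounded and continuous, $\kappa*\sigma_n\to\kappa*\sigma$ pointwise. Any cluster point in $\mathcal P$ of the corresponding tuples of measures then satisfies \eqref{mix} for $\sigma$. By \eqref{Phisigma}, this proves (i).

(ii) \emph{Step 1: the system.} Let $K_1=\dots=K_t=K$ be the one-point compactification $Q\cup\{\infty\}$, with $\infty$ isolated if $Q$ is compact. Let $Z$ be the convex set of continuous maps $z\colon K\to\R_+^t$ such that
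\[
z(\infty)=0\qquad\text{and}\qquad z(q)\in D_q\quad\text{for all }q\in Q.
\]
Put $s(z)=1$ and let $r_k(z)$ be the $k$-th coordinate of $z$. By \eqref{coer}, the map $z^0(q)=\vartheta^{-1}e^{-\vartheta|q|}\one$ belongs to $Z$. Each $\gamma\in\Gamma$ is a scaling, with $z'=e^\gamma z$ and $c=1$. Inequality \eqref{lin} holds when every $\mu^h_k$ is the Dirac measure at $[h]$, so $\pi_\Gamma\le1$.

We claim that for $q_0\in Q$ and $u\in D_{q_0}$ there is $z\in Z$ with $z(q_0)=u$. Each $h\in q$ is at distance $|q-q_0|$ from some point of the coset $q_0$, so $e^{|q-q_0|}u\in D_q$. Hence we may take
\[
z(q)=\chi(q)\,e^{|q-q_0|}u+(1-\chi(q))\,z^0(q),
\]
where $\chi\colon Q\to[0,1]$ is continuous with compact support and $\chi(q_0)=1$. Since $K$ is metrizable, $Z$ contains a uniformly dense sequence $(z^i)_{i\ge1}$. By the claim, $\{z^i(q):i\ge1\}$ is dense in $D_q$ for every $q\in Q$.

\emph{Step 2: minimizing under the integral.} Suppose that $\mu\in\mathcal P$ satisfies $\Phi\ge1$ on the convex set
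\[
A=\{r_\mu(z):z\in Z\}\subset\R_+^t.
\]
Let $\nu$ be the restriction of $\mu_1+\dots+\mu_t$ to $Q$. Let $w_k\colon Q\to[0,1]$ be a Borel density of $\mu_k|_Q$ with respect to $\nu$, and $w=(w_k)_k$. Fix $h\in H$ and put
\[
\phi_i(q)=L_h(w(q)z^i(q)),\qquad\phi(q)=\inf_i\phi_i(q)=\inf_{u\in D_q}L_h(w(q)u).
\]
Each $\phi_i$ is a bounded Borel function. Given $N$, split $Q$ into Borel sets $B_1,\dots,B_N$ with $\phi_i=\min_{l\le N}\phi_l$ on $B_i$. By regularity of $\nu$ and Urysohn's lemma, the functions $1_{B_i}$ can be approximated in $L_1(\nu)$ by a continuous partition of unity $(\chi_i)_{i\le N}$ on $K$. The sets $D_q$ are convex, so $z=\sum_i\chi_iz^i$ lies in $Z$, and
\[
L_h(r_\mu(z))=\int_Q\sum_i\chi_i\phi_i\,d\nu.
\]
It follows that $\inf_AL_h\le\int\min_{l\le N}\phi_l\,d\nu$. Letting $N\to\infty$ we obtain
\begin{equation}\label{inside}
\inf_AL_h\le\int_Q\phi\,d\nu.
\end{equation}

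\emph{Step 3: the measure $\sigma$.} If some $w_k(q)$ is zero, then $\phi(q)=0$; this follows from \eqref{amgm}, because $D_q$ contains $e^g$ for all $g\in H$. On the remaining set $Q'$ write $w(q)=M(w(q))\,e^{\xi(q)}$, with $\xi\colon Q'\to H$ Borel. Since $D_q=e^{-g}D_0$ for $g\in q$, we have
\[
\phi(q)=M(w(q))\,\kappa\big([h]+[\xi(q)]-q\big)\qquad(q\in Q').
\]
Let $\sigma_0$ be the image of the measure $M(w)\,d\nu$ on $Q'$ under the map $q\mapsto q-[\xi(q)]$. It does not depend on $h$. By H\"{o}lder's inequality its mass is at most $\prod_k\mu_k(Q)^{\theta_k}\le1$. Choose a probability $\sigma\ge\sigma_0$. Then \eqref{inside} gives
\begin{equation}\label{key}
\inf_AL_h\le(\kappa*\sigma)(h)\qquad(h\in H).
\end{equation}
Since $\Phi\ge1$ on $A$, this already shows that $\Phi^\circ\le\kappa*\sigma$.

\emph{Step 4: separation.} Let $u$ have positive coordinates and $\Phi(u)<1$. By monotonicity, $A$ does not meet the open convex set $\{v\in\R^t:v_k<u_k\text{ for all }k\}$. So there is a non-zero $y\in\R_+^t$ with $y\cdot a\ge y\cdot u>0$ for all $a\in A$. For $\varepsilon>0$, the linear form $v\mapsto(y+\varepsilon\one)\cdot v$ equals $cL_h$ for some $c>0$ and $h\in H$. By \eqref{key} we have $c\,(\kappa*\sigma)(h)\ge y\cdot u$, whence
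\[
\Phi_\sigma(u)\le\frac{cL_h(u)}{c\,(\kappa*\sigma)(h)}\le\frac{(y+\varepsilon\one)\cdot u}{y\cdot u}.
\]
Letting $\varepsilon\to0$ gives $\Phi_\sigma(u)\le1$. By homogeneity and continuity, $\Phi_\sigma\le\Phi$ on $\R_+^t$.

(iii) By (ii) there is a probability $\sigma'$ with $\Phi\ge\Phi_{\sigma'}$ and $\Phi^\circ\le\kappa*\sigma'$. If $\Phi(u)\ge1$, then $\Phi_\sigma(u)\ge1$, so $L_h(u)\ge(\kappa*\sigma)(h)$ for all $h$. Hence
\[
\kappa*\sigma\le\Phi^\circ\le\kappa*\sigma'.
\]
The two outer functions are continuous and have the same finite integral over $Q$, so they coincide. Thus $\Phi\ge\Phi_{\sigma'}=\Phi_\sigma$.
\end{proof}

Let $C_\Gamma(\Phi)$ be the infimum of the constants $C$ such that every system with $\pi_\Gamma\le1$ is $\Phi$-dominated with constant $C$. Applying the theorem to the gauges $C\Phi$ we get
\begin{equation}\label{best}
C_\Gamma(\Phi)=\inf\{C:C\Phi\ge\Phi_\sigma\text{ for some probability }\sigma\text{ on }Q\}.
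\end{equation}
By Lemma \ref{scal} and part (ii), this is also the best constant for the systems with $\pi_{\{0\}}\le1$ whose scalings include $\Gamma$, or just a set that generates $\Gamma$ as a closed group. If $C_\Gamma(\Phi)=\infty$, then the single system $\mathcal E_\Gamma$ is not $\Phi$-dominated with any constant.

\begin{remark}
Compactness and continuity can be dropped in the usual way (compare \cite{RS}). If the $K_k$ are mere sets and the functions $r_k(z)$ are bounded, apply \textup{(i)} on the Stone--\v{C}ech compactifications of the discrete spaces $K_k$. The conclusion then holds with finitely additive probabilities on the $K_k$.
\end{remark}

\subsection{Application: domination without homogeneity}

\begin{corollary}\label{test}
Let $\Phi$ be a gauge with $\Phi(e^\gamma u)=\Phi(u)$ for all $\gamma\in\Gamma$ and $u\in\R_+^t$. Then $C_\Gamma(\Phi)<\infty$ if and only if
\[
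I:=\int_Q\frac{dq}{\Phi(e^{q})}<\infty.
\]
In particular, \eqref{sum} alone implies $\Phi$-domination exactly when $\int_Hdh/\Phi(e^h)<\infty$.
\end{corollary}

\begin{proof}
Put $\psi(h)=1/\Phi(e^{-h})$, so that $\int_Q\psi=I$. Monotonicity and homogeneity give $\psi([h]-q)\ge e^{-|q|}\psi(h)$.

If $I<\infty$, take $d\sigma=I^{-1}\psi\,dq$. Then $\kappa*\sigma\ge c\psi/I$, where $c=\int_Q\kappa(q)e^{-|q|}dq>0$. Hence
\[
\Phi_\sigma(e^{-h})\le\frac{1}{(\kappa*\sigma)(h)}\le\frac Ic\,\Phi(e^{-h})\qquad(h\in H).
\]
By homogeneity and continuity $\Phi_\sigma\le(I/c)\Phi$, and \eqref{best} applies.

Conversely, let $C\Phi\ge\Phi_\sigma$. By \eqref{lip} and \eqref{coer}, for $g,h\in H$,
\[
\vartheta\,(\kappa*\sigma)(h+g)\le L_g(\one)\,(\kappa*\sigma)(h)=L_{h+g}(e^{-h})\,(\kappa*\sigma)(h).
\]
So $\Phi_\sigma(e^{-h})\ge\vartheta/(\kappa*\sigma)(h)$. Therefore $\psi\le C\vartheta^{-1}\kappa*\sigma$, which is integrable.
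\end{proof}

\begin{corollary}\label{log}
Let $d=\dim\operatorname{span}\Gamma<t-1$ and $b\ge0$. For $u$ with positive coordinates, let $\Delta(u)$ be the $|\cdot|$-distance from $(\log u_k)_k$ to $\operatorname{span}\Gamma+\R\one$. Every system with $\pi_\Gamma<\infty$ admits $C$ and $\mu$ such that
\[
s(z)\le C\,M(r_\mu(z))\,\big(1+\Delta(r_\mu(z))\big)^b\qquad(z\in Z)
\]
if and only if $b>t-1-d$. The right-hand side means $0$ when $M(r_\mu(z))=0$.
\end{corollary}

\begin{proof}
Put $\Phi=M\,(1+b/\vartheta+\Delta)^b$, which is comparable to $M(1+\Delta)^b$. It is homogeneous and $\Gamma$-invariant, and it extends continuously by $0$ to the boundary of $\R_+^t$. Increasing $\log u_k$ by $\varepsilon$ raises $\log M$ by at least $\vartheta\varepsilon$ and lowers $b\log(1+b/\vartheta+\Delta)$ by at most $\vartheta\varepsilon$. So $\Phi$ is a gauge. On $H$ we have $M(e^h)=1$, and $h\mapsto\Delta(e^h)$ is a seminorm with kernel $\operatorname{span}\Gamma$. Thus the integral in Corollary \ref{test} converges exactly when $\int_{\R^{t-1-d}}(1+|x|)^{-b}dx$ does.
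\end{proof}

For $\Gamma=\{0\}$ we have $\Delta(u)=\frac12\log(\max_ku_k/\min_ku_k)$. Taking $b=ap$ gives \eqref{logdom} and its failure for $a=(t-1)/p$.

\subsection{Application: how much homogeneity is needed}

\begin{corollary}\label{product}
If $\Gamma$ does not span $H$, then $C_\Gamma(M)=\infty$. If $\Gamma$ spans $H$ and $dq$ is the Haar probability of the compact group $Q$, then
\[
C_\Gamma(M)=\Big(\int_Q\kappa\,dq\Big)^{-1}.
\]
This constant equals $1$ if and only if $\Gamma=H$.
\end{corollary}

\begin{proof}
Since $M(e^h)=1$, Corollary \ref{test} shows that $C_\Gamma(M)<\infty$ exactly when $Q$ has finite Haar measure, that is, when $\Gamma$ spans $H$. In that case $d\sigma=dq$ gives $\Phi_\sigma=M/\int\kappa$, which is the upper bound. If $\mathcal E_\Gamma$ is $M$-dominated with constant $C$, then Theorem \ref{main}(ii) gives $1/C=(CM)^\circ\le\kappa*\sigma$ for some $\sigma$. Integration over $Q$ gives the lower bound. The last assertion follows from Lemma \ref{kernel}.
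\end{proof}

So a prescribed set of scalings guarantees the equivalence of \eqref{sum} and \eqref{dom} if and only if it spans $H$. It guarantees equality of the constants if and only if it generates a dense subgroup of $H$.

Let us return to the setting of \cite{PSS} and fix $\eta\in(0,1)$. Suppose that, for each $k\le t-1$, replacing $b_k$ by $\eta b_k$ multiplies $R_k$ by at most $\eta$ and $S$ by at least $\eta$. Taking $c=\eta^p$, we see that the vectors
\[
(\log\eta)\,(p_k\mathbf e_k-p\one),\qquad k=1,\dots,t-1,
\]
are scalings, where $(\mathbf e_k)$ is the canonical basis of $\R^t$. They form a basis of $H$, so \eqref{sum} implies \eqref{dom}. If the assumption holds for both $\eta=1/2$ and $\eta=1/3$, the constant is preserved.

\subsection{Application: explicit constants for two measures}

Let $t=2$ and identify $x\in\R$ with $(\theta_2x,-\theta_1x)\in H$.

\begin{corollary}
\textup{(a)} For $\Gamma=\ell\mathbb Z$ with $\ell>0$,
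\[
C_\Gamma(M)=\frac{\theta_1\theta_2\ell}{2}\Big(\coth\frac{\theta_1\ell}2+\coth\frac{\theta_2\ell}2\Big).
\]
\textup{(b)} For every concave gauge $\Phi$,
\[
C_{\{0\}}(\Phi)=\theta_1\theta_2\int_\R\Phi^\circ(x)\,dx.
\]
\end{corollary}

\begin{proof}
(a) Put $A=e^{\theta_2\ell}-1$ and $B=1-e^{-\theta_1\ell}$, and define $u^*\in\R_+^2$ by
\[
L_x(u^*)=\frac{Be^{\theta_2x}+Ae^{-\theta_1x}}{A+B}\qquad(x\in\R).
\]
This convex function of $x$ equals $1$ at $0$ and at $\ell$, so $u^*\in D_0$. For $u\in D_0$, the function $e^{\theta_1x}(L_x(u)-L_x(u^*))$ is affine in $e^x$ and nonnegative at $x=0$ and $x=\ell$. Hence $\kappa(x)=L_x(u^*)$ on $[0,\ell]$, and
\[
\int_0^\ell\kappa\,dx=\frac{AB}{\theta_1\theta_2(A+B)}.
\]
Corollary \ref{product} gives $C_\Gamma(M)=\theta_1\theta_2\ell\,(1/A+1/B)$, which is the stated value.

(b) Now $\kappa(x)=\min\{e^{\theta_2x},e^{-\theta_1x}\}$ has integral $1/(\theta_1\theta_2)$. The lower bound follows by integrating the inequality $\Phi^\circ/C\le\kappa*\sigma$ of Theorem \ref{main}(ii).

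For the upper bound suppose that $C:=\theta_1\theta_2\int\Phi^\circ$ is finite; it is positive because $\Phi^\circ>0$. We have $\Phi^\circ(x)=e^{-\theta_1x}\psi(e^x)$, where
\[
\psi(v)=\inf\{\theta_1vu_1+\theta_2u_2:\Phi(u)\ge1\}
\]
is concave and nondecreasing. Integrability forces $\psi(0+)=0$ and $\psi(v)/v\to0$ as $v\to\infty$. So $\psi(v)=\int_{(0,\infty)}\min\{v,w\}\,d\lambda(w)$ for the positive measure $\lambda=-\psi''$. Since
\[
e^{-\theta_1x}\min\{e^x,e^{y}\}=e^{\theta_2y}\kappa(x-y),
\]
the function $\Phi^\circ$ is the convolution of $\kappa$ with a positive measure. Integration shows that this measure has mass $C$. Thus $\Phi^\circ=C\,\kappa*\sigma$ for a probability $\sigma$.

Let $u$ have positive coordinates. As $\Phi$ is a concave gauge, there is $y\in\R_+^2$ with $y\cdot v\ge\Phi(v)$ for all $v\in\R_+^2$ and with equality at $u$. Write the form $v\mapsto(y+\varepsilon\one)\cdot v$ as $cL_x$. Then $c\,\Phi^\circ(x)\ge1$, so
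\[
\Phi_\sigma(u)\le C\,\frac{L_x(u)}{\Phi^\circ(x)}\le C\big(\Phi(u)+\varepsilon(u_1+u_2)\big).
\]
Hence $\Phi_\sigma\le C\Phi$, and \eqref{best} concludes the proof.
\end{proof}

The value $\frac32\log2$ in the introduction is the case $\theta_1=\theta_2=1/2$, $\ell=\log4$ of (a).

\section{Applications to arbitrary maps on Banach spaces}

Let $t\ge2$ and let $X_1,\dots,X_t$ be non-zero Banach spaces. For a map $f\colon X_1\times\dots\times X_t\to\R$ take
\[
Z=X_1\times\dots\times X_t,\qquad K_k=(B_{X_k^*},w^*),\qquad S=|f|,\qquad R_k(\varphi,x)=|\varphi(x^{(k)})|.
\]
Let $C_{\rm sum}(f)$ and $C_{\rm dom}(f)$ be the best constants in \eqref{sum} and \eqref{dom}. For a Banach space $X$, let $\pi_q(id_X)$ be the usual $q$-summing norm of its identity. It is finite if and only if $\dim X<\infty$. This is the weak Dvoretzky--Rogers theorem \cite[Theorem 2.18]{DJT}, together with $\pi_1\le\pi_q$ when $q<1$.

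\begin{lemma}\label{lac}
If $0\ne h\in H$ and $B\in\R_+^t$, then
\[
\sum_{i\in\mathbb Z}\min_kB_ke^{ih_k}\le\coth(\vartheta|h|/2)\,M(B).
\]
\end{lemma}

\begin{proof}
We may assume that $B=M(B)e^g$ with $g\in H$. Choose $l$ with $|h_l|=|h|$. By \eqref{coer}, the $i$-th term is at most $M(B)e^{-\vartheta|g_l+ih_l|}$. It remains to note that, for $a>0$ and $0\le x\le a$,
\[
\sum_{i\in\mathbb Z}e^{-|x+ia|}=\frac{e^{-x}+e^{x-a}}{1-e^{-a}}\le\coth(a/2).\qedhere
\]
\end{proof}

\begin{theorem}\label{banach}
With the above notation,
\[
\sup\{C_{\rm dom}(f):C_{\rm sum}(f)\le1\}=\prod_{k=1}^t\pi_{p_k}(id_{X_k}).
\]
If some $X_k$ is infinite dimensional, there is a bounded Lipschitz function $f$ that satisfies \eqref{sum} but does not satisfy \eqref{dom} on any neighborhood of the origin.
\end{theorem}

\begin{proof}
If $C_{\rm sum}(f)\le1$, then $|f(x)|\le\prod_k\|x^{(k)}\|$. The classical PDT for the identities $id_{X_k}$ gives the upper bound.

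For the lower bound, choose countable sets $F_k$ of unit vectors of $X_k$ such that $\pi_{p_k}(id_{X_k})$ can be computed using only scalar multiples of vectors of $F_k$. Let $(e_{i,1},\dots,e_{i,t})_{i\ge1}$ list every element of $F_1\times\dots\times F_t$ infinitely often. Fix $0<\varepsilon<1$ and $\lambda>0$, and put
\[
\rho_{i,1}=e^{-2i\lambda/p_1},\qquad\rho_{i,k}=e^{-i\lambda/p_k}\quad(k\ge2),\qquad\rho_i=\prod_k\rho_{i,k}.
\]
Define
\[
f_i(x)=\rho_i\Big(1-\frac1\varepsilon\max_k\Big\|\frac{x^{(k)}}{\rho_{i,k}}-e_{i,k}\Big\|\Big)_+,\qquad f=\sup_if_i.
\]
Since $\rho_i\le\min_k\rho_{i,k}\le1$, the function $f$ is bounded and $\varepsilon^{-1}$-Lipschitz for the maximum norm.

We first estimate $C_{\rm sum}(f)$. Let $x_1,\dots,x_m$ be given and put
\[
A_k=\sup_{\varphi\in B_{X_k^*}}\sum_j|\varphi(x_j^{(k)})|^{p_k},\qquad B_k=(1-\varepsilon)^{-p_k}A_k.
\]
Assign each $x_j$ with $f(x_j)>0$ to the least $i$ such that $f_i(x_j)>0$. Then $f(x_j)\le\rho_i$, because $(\rho_i)$ decreases. Let $N_i$ be the number of terms assigned to $i$. Testing with a norming functional of $e_{i,k}$ gives $N_i\rho_{i,k}^{p_k}\le B_k$. Since $\rho_i^p=e^{-i\lambda(1+\theta_1)}$, this means that
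\[
N_i\rho_i^p\le\min_kB_ke^{ih_k},\qquad\text{where }h=\lambda(\mathbf e_1-\theta_1\one)\in H\setminus\{0\}.
\]
Summing over $i$ and using Lemma \ref{lac}, we obtain
\begin{equation}\label{csum}
C_{\rm sum}(f)\le(1-\varepsilon)^{-t}\big(\coth(\vartheta|h|/2)\big)^{1/p}.
\end{equation}

Now suppose that \eqref{dom} holds near the origin with constant $C$, and put
\[
m_k=\inf_{e\in F_k}\Big(\int|\varphi(e)|^{p_k}d\mu_k\Big)^{1/p_k}\le1.
\]
The points $(\rho_{i,k}e_{i,k})_k$ tend to $0$, and $f\ge\rho_i$ at the $i$-th of them. Since every tuple is listed infinitely often, we get $1\le Cm_1\cdots m_t$. In particular $m_k>0$. For scalar multiples $y_j$ of vectors of $F_k$,
\[
\sum_j\|y_j\|^{p_k}\le m_k^{-p_k}\int\sum_j|\varphi(y_j)|^{p_k}d\mu_k\le m_k^{-p_k}\sup_{\varphi\in B_{X_k^*}}\sum_j|\varphi(y_j)|^{p_k}.
\]
So $\pi_{p_k}(id_{X_k})\le1/m_k$, and $C\ge\prod_k\pi_{p_k}(id_{X_k})$. This proves the second assertion. The first follows because the bound \eqref{csum} tends to $1$ as $\varepsilon\to0$ and $\lambda\to\infty$.
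\end{proof}

\begin{remark}
The logarithm in \eqref{logdom} is already needed for maps on Banach spaces. Let all $p_k\ge1$, let $\Lambda$ be a lattice of full rank in $H$, and let $X_k=c_0(\Lambda)$, with unit vectors $e_h$. Define $f=1$ at the points $(e^{h_k/p_k}e_h)_{k}$, $h\in\Lambda$, and $f=0$ elsewhere. With $A_k$ as above, the point indexed by $h$ occurs among the $x_j$ at most $\min_kA_ke^{-h_k}$ times. By \eqref{coer},
\[
C_{\rm sum}(f)^p\le\sup_{g\in H}\sum_{h\in\Lambda}e^{-\vartheta|g-h|}<\infty.
\]
Suppose that this system is $\Phi$-dominated with constant $C$. The numbers $m_k(h)=\int|\varphi(e_h)|^{p_k}d\mu_k$ satisfy $\sum_hm_k(h)\le1$ and $1\le C\,\Phi(e^h)\max_km_k(h)$. Hence $\sum_{h\in\Lambda}1/\Phi(e^h)\le Ct$, which implies $\int_Hdh/\Phi(e^h)<\infty$.
\end{remark}

\section{The inclusion theorem for several factors}

Domination \eqref{dom} persists when the exponents $p_k$ increase, so under \eqref{SH} the same is true of \eqref{sum}. Without \eqref{SH}, only proportional increases are allowed.

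\begin{proposition}
Let $0<p_k,q_k<\infty$. Inequality \eqref{sum} for $(p_1,\dots,p_t)$ implies \eqref{sum} for $(q_1,\dots,q_t)$, for all $S$ and $R_k$, if and only if there is $c\ge1$ with $q_k=cp_k$ for every $k$. In that case the constant does not increase.
\end{proposition}

\begin{proof}
Let $q_k=cp_k$ with $c\ge1$, and normalize the constant to be $1$. The numbers $\theta_k$ are the same for both tuples. Given $h\in H$, take $\mu=\mu^{h/c}$ from Lemma \ref{linear} with $\Gamma=\{0\}$. Two applications of Jensen's inequality give
\[
s(z)^c\le L_{h/c}(r_\mu(z))^c\le\sum_k\theta_ke^{h_k}\int r_k(z)^c\,d\mu_k.
\]
So Lemma \ref{linear} applies to the system $(s^c,r^c)$, as required.

For the converse take $Z=\N$ and $K_k=\N\cup\{\infty\}$, and let $1/q=\sum_k1/q_k$. Suppose first that the tuples are not proportional. Put
\[
S(n)=e^{n/q},\qquad R_k(\cdot,n)=e^{n/q_k}1_{\{n\}},\qquad h_k=\frac pq-\frac{p_k}{q_k}.
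\]
Then $0\ne h\in H$. If $n$ occurs $N_n$ times among the $z_j$ and $A_k=\max_nN_ne^{np_k/q_k}$, then $N_nS(n)^p\le\min_kA_ke^{nh_k}$. Thus Lemma \ref{lac} gives \eqref{sum} for $(p_k)$. For $(q_k)$, the coefficients $a_n=e^{-n}$, $n\le m$, would give $m\le C^q$ for every $m$.

Finally, if $q_k=cp_k$ with $c<1$, take $R_k(\cdot,n)=1_{\{n\}}$ and $S(n)=n^{-1/q}$. Then \eqref{sum} holds for $(p_k)$ because $\sum_nn^{-1/c}<\infty$, and it fails for $(q_k)$ because the harmonic series diverges.
\end{proof}

In particular, the inclusion for equal exponents stated at the end of \cite{PSe} is true, although the domination theorem from which it is deduced there is not.

\end{document}
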